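# Glueball Spectrum for QCD beyond AdS Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the strong coupling glueball spectrum of Witten's duals of $QCD_4$ and $QCD_3$ from the supergravity multiplet to all massive levels of the closed string. The masses are obtained in closed form, up to terms that vanish at infinite 't Hooft coupling. The Ramond–Ramond flux splits each flat space level into equally spaced sublevels, by amounts as large as the supergravity glueball masses themselves. We give a counting formula for all levels, list the first massive level of $QCD_4$ in full, and determine the lightest state in every $J^{PC}$ channel of both theories. This includes the $2^{-+}$, the spin 3 states and all other channels that supergravity leaves empty.

## 1 Introduction

Witten's deformation [2] of the Maldacena duality [1] describes a confining large $N_c$ gauge theory by strings in a black hole geometry. The theory has two scales, the Kaluza–Klein (KK) mass $M_{KK}$ and the string tension $T=1/2\pi\alpha'$. At strong coupling $\epsilon=M_{KK}\sqrt{\alpha'}$ is small. Building on Refs. [4], Brower, Mathur and Tan [3] found the complete spectrum of supergravity glueballs. For $QCD_4$ it occupies five channels,
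$$J^{PC}=0^{++},\;0^{-+},\;1^{+-},\;1^{--},\;2^{++}.\tag{1}$$
They noted that states such as the $2^{-+}$ and $3^{++}$, which are well established on the lattice [5], are absent.

In this paper we find the rest of the spectrum. Our main result is that the glueballs at string level $N\ge1$ have masses
$$M=\sqrt{8\pi TN}+\delta\,M_{KK}+O\!\left(\frac{M_{KK}^2}{\sqrt T}\right),\qquad \delta=\frac{n+1}{\sqrt2}+\frac{k-8}{4},\tag{2}$$
in both $QCD_4$ and $QCD_3$. Here $n=0,1,\dots$ counts oscillations of the center of mass about the horizon, and $k=0,\dots,16$ counts occupied fermion zero modes. We also determine which $J^{PC}$ occur for each $(N,k,n)$. Together with Ref. [3], this fixes every glueball mass up to terms that vanish with $\epsilon$.

Earlier work on string glueballs in this model has concentrated on special families of states. Spinning strings with large quantum numbers were treated semiclassically in Refs. [6,7,8], and the Pomeron and Odderon trajectories were studied in Refs. [9,10]. Recently Préau [11] analyzed the excitations of the long string.

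The closest work is that of Imoto, Sakai and Sugimoto [12], who obtained mesons from massive open strings. We take from them the oscillator that gives the first term of $\delta$, and the method of selecting singlets on the sphere. For open strings they found that the Ramond–Ramond (RR) flux can be neglected at this order. For closed strings it cannot, and it gives the second term of $\delta$. We compute that term from the familiar fact that a constant RR field couples to a product of left and right supercurrents (see Refs. [13] for strings in RR fields). A similar zero mode splitting is known in plane waves [14]. To our knowledge, Eq. (2) for general states and the classification below are new.

As in Ref. [3], a glueball means a state with no charge on the sphere, no KK momentum and even $\tau$-parity $P_\tau$. We work in the planar limit and hold $N$ and $n$ fixed as $\epsilon\to0$. The method is worldsheet perturbation theory, with the standard assumption that the Green–Schwarz string on a supergravity solution has a consistent $\alpha'$ expansion.

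Secs. 2 and 3 give the spectra for $QCD_4$ and $QCD_3$. Sec. 4 derives the parity and charge conjugation assignments and the counting formula. Sec. 5 contains checks and a comparison with the lattice. Eq. (2) is derived in Appendix A, and the group theory is collected in Appendix B.

## 2 String Glueball Spectrum for $QCD_4$

Reducing the $AdS^7\times S^4$ black hole of Ref. [3] to type IIA gives the string frame metric
$$ds^2=r\left[(r^2-r^{-4})\,d\tau^2+r^2\eta_{\mu\nu}dx^\mu dx^\nu+\frac{dr^2}{r^2-r^{-4}}+\frac14d\Omega_4^2\right].\tag{3}$$
The period of $\tau$ is $2\pi/M_{KK}$, with $M_{KK}=3$ in these units. The $(r,\tau)$ surface is a cigar with its tip at $r=1$. If $\rho$ is the proper distance from the tip, then $r=1+\frac32\rho^2+\cdots$. In the coordinates $y^4+iy^5=\rho\,e^{iM_{KK}\tau}$, the warp factor multiplying $\eta_{\mu\nu}$ is
$$f(y)=1+\tfrac12M_{KK}^2\,y^2+O(y^4).\tag{4}$$
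We label the tangent directions of $S^4$ by $6,\dots,9$. At the tip $e^\phi F_{6789}=2M_{KK}$ [7,11]. The flux enters the string action through
$$\mu=\tfrac18e^\phi F_{6789}=\tfrac14M_{KK},\qquad \Pi=\gamma^{6789},\tag{5}$$
where $\gamma^1,\dots,\gamma^9$ are real symmetric $16\times16$ Dirac matrices.

### 2.1 Spin and Degeneracy of String States

A string at a fixed massive level is heavy and small, so it sits near the tip and is classified as in flat space. In its rest frame, the left and right supercharges $Q_1,Q_2$ are $SO(9)$ spinors obeying $\{Q_{I\alpha},Q_{J\beta}\}=M_N\delta_{IJ}\delta_{\alpha\beta}$, with $M_N^2=4N/\alpha'$. They define sixteen fermionic oscillators and their number operator,
$$b=\frac{Q_1+i\,\Pi Q_2}{\sqrt{2M_N}},\qquad k=b^\dagger b.\tag{6}$$

The left movers at level $N$ form the product of a 256-dimensional Clifford module and an $SO(9)$ representation $V_N$, and so do the right movers [15]. The first few are $V_1=\mathbf 1$, $V_2=\mathbf 9$ and $V_3=\mathbf{44}+\mathbf{16}$. Including the center of mass on the cigar, the states at a point of $S^4$ are
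$$\mathcal H_N=\Lambda(\mathbf{16})\otimes V_N\otimes V_N\otimes L^2(\mathbb R^2),\tag{7}$$
where $\Lambda(\mathbf{16})$ is the Fock space of the $b^\dagger$. Two conditions select the glueballs.

* **No charge on the sphere.** An $SO(5)$ invariant wave function is determined by its value at one point. That value can be any singlet of the stabilizer $SO(4)$.
* **No KK momentum, and $P_\tau=+$.** The state must be invariant under the group $O(2)$ of the cigar, which acts on both $y$ and the internal state of the string.

Use a two-dimensional oscillator basis for $L^2(\mathbb R^2)$, with $n$ quanta. An internal $O(2)$ doublet with charges $\pm l$ then gives one glueball for each $n=l,l+2,\dots$. The same holds for a reflection-even singlet, with $l=0$. A reflection-odd singlet gives none, because rotationally invariant functions of $y$ are even.

For $N=1$, the $SO(4)$ singlets number $42^2=1764$. They are decomposed in Appendix B.1, using the assignments of Sec. 4. The result is Table 1.

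**Table 1.** The first massive level of $QCD_4$. Entries count multiplets of spin $J$, for each listed $k$ and each listed $PC$. Every multiplet occurs with $n=l,l+2,\dots$.

| $k$ | $l$ | $PC$ | $J=0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|---|---|
| 0, 16 | 0 | $++$ | 1 | | | | |
| 2, 14 | 0 | $+-$ | | 1 | | | |
| | 0 | $-+$ | 1 | | | | |
| | 1 | $++,\ --$ | | 1 | | | |
| 4, 12 | 0 | $++$ | 5 | | 3 | | |
| | 0 | $--$ | 1 | 2 | 1 | | |
| | 1 | $+-,\ -+$ | 2 | 3 | 1 | | |
| | 2 | $++$ | 2 | | 1 | | |
| | 2 | $--$ | 1 | 1 | | | |
| 6, 10 | 0 | $+-$ | 1 | 7 | 2 | 1 | |
| | 0 | $-+$ | 5 | 3 | 3 | | |
| | 1 | $++,\ --$ | 3 | 9 | 3 | 1 | |
| | 2 | $+-,\ -+$ | 2 | 3 | 1 | | |
| | 3 | $++,\ --$ | | 1 | | | |
| 8 | 0 | $++$ | 12 | 3 | 7 | | 1 |
| | 0 | $--$ | 4 | 7 | 3 | 1 | |
| | 1 | $+-,\ -+$ | 6 | 10 | 5 | 1 | |
| | 2 | $++$ | 5 | 3 | 3 | | |
| | 2 | $--$ | 3 | 4 | 2 | | |
| | 3 | $+-,\ -+$ | 1 | 1 | | | |
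| | 4 | $++$ | 1 | | | | |

### 2.2 Mass Operator and $QCD_4$ Spectrum

We show in Appendix A that the mass operator on $\mathcal H_N$ is
$$M^2=M_N^2+p_y^2+\tfrac12M_{KK}^2M_N^2\,y^2+2i\mu\,Q_1^T\Pi Q_2+O(M_{KK}^2),\tag{8}$$
where the error refers to the eigenvalues. The oscillator in $y$ contributes $\sqrt2M_{KK}M_N(n+1)$. By Eq. (6), $iQ_1^T\Pi Q_2=M_N(k-8)$. Taking the square root gives Eq. (2).

For the five channels in Eq. (1), the lightest glueball is the supergravity state. In any other channel it is found, for small $\epsilon$, by minimizing first $N$ and then $\delta$. The answer is Table 2.

**Table 2.** The lightest $QCD_4$ glueball in each channel absent from supergravity.

| Channel | $N$ | $(k,n)$ | $\delta$ |
|---|---|---|---|
| $0^{--}$ | $1$ | $(4,0)$ | $1/\sqrt2-1$ |
| $1^{++}$ | $1$ | $(2,1)$ | $\sqrt2-3/2$ |
| $0^{+-},\ 1^{-+}$ | $1$ | $(6,0)$ | $1/\sqrt2-1/2$ |
| $3^{++}$ | $1$ | $(6,1)$ | $\sqrt2-1/2$ |
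| $J^{--}$, even $J\ge2$ | $J/2$ | $(4,0)$ | $1/\sqrt2-1$ |
| $J^{-+},\ J^{+-}$, even $J\ge2$ | $J/2$ | $(6,0)$ | $1/\sqrt2-1/2$ |
| $J^{++}$, even $J\ge4$ | $J/2-1$ | $(8,0)$ | $1/\sqrt2$ |
| $J^{+-}$, odd $J\ge3$ | $(J-1)/2$ | $(6,0)$ | $1/\sqrt2-1/2$ |
| $J^{--}$, odd $J\ge3$ | $(J-1)/2$ | $(8,0)$ | $1/\sqrt2$ |
| $J^{++}$, odd $J\ge5$ | $(J-1)/2$ | $(8,0)$ | $1/\sqrt2$ |
| $J^{-+}$, odd $J\ge3$ | $(J-1)/2$ | $(8,1)$ | $\sqrt2$ |

The entries with $N=1$ are read from Table 1. For $N\ge2$ we need two facts. First, eight of the $b^\dagger$ have $J_{12}=\frac12$ and eight have $J_{12}=-\frac12$. Hence $\Lambda^k(\mathbf{16})$ has spins at most $\frac12\min(k,16-k)$, and spin 4 occurs only once. Second, by Appendix B.2, $V_N\otimes V_N$ consists of

1. one multiplet of spin $2N-2$, with $PC=++$, invariant under $O(2)$ and $SO(4)$;
2. multiplets of spin $2N-3$, among which the only $SO(4)$ singlet with $l=0$ has $PC=+-$;
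3. multiplets of spin at most $2N-\frac72$.

The glueballs built on the first class are those of Table 1 coupled to spin $2N-2$, with $k$, $n$, $P$ and $C$ unchanged. We now go through the three highest spins at level $N$.

**Spin $2N+2$.** This is the maximum. It arises only from the first class and the $4^{++}$, so it has $PC=++$ and starts at $(k,n)=(8,0)$.

**Spin $2N+1$.** The first class and the spin 3 entries of Table 1 give $+-$ starting at $(6,0)$, $--$ at $(8,0)$, $++$ at $(6,1)$ and $-+$ at $(8,1)$. The first class and the $4^{++}$ give a lighter $++$ state at $(8,0)$, which exists only for $N\ge2$. The second class needs Fock spin 4. It gives either $+-$ at $(8,0)$ or states with $k=8$ and $n\ge1$, and these lower none of the minima. The third class cannot reach this spin.

**Spin $2N$, with $PC\ne++$.** The first class gives $--$ starting at $(4,0)$, and $+-$ and $-+$ starting at $(6,0)$. The other classes need Fock spin at least 3. They have $k\ge6$ and so cannot be lighter.

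This establishes Table 2 for all $J$.

## 3 String Glueball Spectrum for $QCD_3$

The type IIB background is
$$ds^2=(r^2-r^{-2})\,d\tau^2+r^2\eta_{\mu\nu}dx^\mu dx^\nu+\frac{dr^2}{r^2-r^{-2}}+d\Omega_5^2,\tag{9}$$
with $M_{KK}=2$. Now $r=1+\rho^2+\cdots$, so the warp factor $f=r^2$ again obeys Eq. (4). We label space by $i=1,2$, the cigar by $a=3,4$ and the sphere by $5,\dots,9$. The five-form has the same frame components as in $AdS^5\times S^5$ of unit radius, which gives
$$\mu=\tfrac12=\tfrac14M_{KK},\qquad\Pi=\gamma^{56789}.\tag{10}$$
Eqs. (2) and (6)–(8) therefore hold unchanged.

We take $P$ to be the reflection of one spatial axis, as is usual on the lattice. This differs from the convention of Ref. [3]. States with $J>0$ form parity doublets and are denoted $J^C$. In this notation the $P_\tau$-even supergravity channels are $0^{++}$, $0^{--}$, $1^-$ and $2^+$.

### 3.1 Spin and Degeneracy of String States

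The stabilizer of a point on the sphere is now $SO(5)$. The $b^\dagger$ form four $SO(5)$ spinors $b_p^\dagger$. For $p=1,2,3,4$, their charges $(2J_{12},2J_{34})$ are $(+,+)$, $(+,-)$, $(-,+)$ and $(-,-)$.

The singlets in the Fock space are generated by the ten bilinears $X_{pq}=X_{qp}$, formed with the symplectic form of $Spin(5)=Sp(4)$. At degree $k$ they fill the $GL(4)$ Young diagrams with $k$ boxes and rows of length 2 or 4 [21]. Thus there are no relations among the $X_{pq}$ for $k\le4$. For $k=6$ the only relations are
$$X_{(pq}X_{rs}X_{tu)}=0.\tag{11}$$
Under $O(4)$, which acts on $A=(i,a)$, the bilinears are a two-form $B_{AB}$ with $C=-$ and an axial vector $v_A$ with $C=+$ (Sec. 4.2).

**Low spins.** The level one glueballs with $\delta<1/\sqrt2-1/2$ are the following.

* At $(k,n)=(0,0)$ and $(0,2)$ there is a $0^{++}$.
* At $(2,0)$ there is $B_{12}$, a $0^{--}$.
* At $(2,1)$ there are $B_{ia}y_a$, a $1^-$, and $\epsilon_{ab}v_ay_b$, a $0^{-+}$.
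* At $(4,0)$ the products $B_{12}^2$, $B_{34}^2$, $v_av_a$, $B_{ia}B_{ja}$ and $v_iv_j$ give $0^{++}$ and $2^+$. The products $B_{34}v_i$ and $\epsilon_{ab}B_{ia}v_b$ give $1^-$.

The channels $0^{+-}$, $1^+$ and $2^-$ are missing from this list. They first occur at $(6,0)$, as
$$B_{ia}v_iv_a,\qquad B_{12}B_{34}v_i,\qquad B_{12}\left(v_iv_j-\tfrac12\delta_{ij}v_mv_m\right).\tag{12}$$
These states are nonzero. A relation (11) contains every cubic monomial of a given $GL(4)$ weight. The three states contain $X_{11}X_{24}X_{34}$, $X_{12}X_{14}^2$ and $X_{14}X_{12}^2$ respectively. They lack the monomials $X_{11}X_{44}X_{23}$, $X_{12}X_{11}X_{44}$ and $X_{14}X_{11}X_{22}$ of the same weights.

**High spins.** The unique Fock state with $J=4$ has $k=8$ and $C=+$. The singlets with $J=3$ are obtained from it in three ways.

* Removing two quanta gives $k=6$. There is an $l=1$ doublet with $C=-$, and an $l=0$ state that is odd under $P_\tau$.
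* Adding two quanta gives the same quantum numbers at $k=10$.
* Moving a quantum from $p=1,2$ to $p=3,4$ gives four states at $k=8$. Two form an $l=1$ doublet with $C=+$. The other two have $l=0$ and $C=-$. They are exchanged by $P_\tau$, so one combination is even.

### 3.2 The $QCD_3$ Spectrum

For $N\ge2$, multiplying by the top state of $V_N\otimes V_N$ raises $J$ by $2N-2$ and preserves $k$, $n$ and $C$. By Appendix B.2, the next states have $J=2N-3$ and are vectors on the cigar or the sphere. They contribute to $J=2N+1$ only with $k=8$ and $n\ge1$. They and all lower states contribute to $J=2N$ only with $k\ge6$. The level one minima therefore persist, and we obtain Table 3.

**Table 3.** The lightest $QCD_3$ glueball in each channel absent from supergravity.

| Channel | $N$ | $(k,n)$ | $\delta$ |
|---|---|---|---|
| $0^{-+}$ | $1$ | $(2,1)$ | $\sqrt2-3/2$ |
| $0^{+-},\ 1^+$ | $1$ | $(6,0)$ | $1/\sqrt2-1/2$ |
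| $J^-$, even $J\ge2$ | $J/2$ | $(6,0)$ | $1/\sqrt2-1/2$ |
| $J^+$, even $J\ge4$ | $J/2-1$ | $(8,0)$ | $1/\sqrt2$ |
| $J^-$, odd $J\ge3$ | $(J-1)/2$ | $(8,0)$ | $1/\sqrt2$ |
| $J^+$, odd $J\ge3$ | $(J-1)/2$ | $(8,1)$ | $\sqrt2$ |

## 4 Parity and Charge Conjugation

### 4.1 Action on string states

Let $\nu=3$ for $QCD_4$ and $\nu=2$ for $QCD_3$. Let $G\subset Spin(9)$ be the preimage of $S(O(\nu)\times O(2)\times O(7-\nu))$, whose three blocks act on space, the cigar and the sphere. Write $e=e(g)$ for the determinant of the sphere block, so that $g\Pi g^{-1}=e\Pi$.

An element with $e=-1$ reverses the flux. It becomes a symmetry when combined with $(-1)^{F_L}$, which is the central element $-1$ of $Spin(9)$ acting on the left movers. Hence $G$ acts on left and right movers by
$$U(g)=(e\,g)\otimes g.\tag{13}$$
Parity is the spatial reflection combined with $x^9\to-x^9$. Similarly, $P_\tau$ is $y^{\nu+2}\to-y^{\nu+2}$ combined with $x^9\to-x^9$.

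Charge conjugation reverses the orientation of the string and must also preserve the flux. In IIA it is worldsheet parity $\Omega$ combined with $x^9\to-x^9$. In IIB it is $\Omega(-1)^{F_L}$. Let $\Omega_0$ be the graded exchange of left and right movers that commutes with $Spin(9)$. This is $\Omega$ in IIB, and $\Omega$ times the inversion of all nine spatial axes in IIA. Then
$$C=\Omega_0\,(c_1\otimes c_2),\qquad(c_1,c_2)=\begin{cases}(\gamma^9,\gamma^9)&\text{IIA},\\(-1,\,1)&\text{IIB}.\end{cases}\tag{14}$$
In both cases $c_1=-\Pi c_2\Pi$, which is the condition for $C$ to preserve $Q_1^T\Pi Q_2$. On the IIA massless fields, these definitions reproduce Table 1 of Ref. [3]. On the IIB fields they reproduce its values of $C$ and $P_\tau$.

By Eq. (6), the symmetries act on the creation operators through the matrices
$$U(g):\ e\,g,\qquad\qquad C:\ -i\,c_2\Pi.\tag{15}$$

It remains to fix their phases on the Fock vacuum. The group $Spin(\nu+2)\times Spin(7-\nu)$ commutes with $k$ and is semisimple, so it leaves the vacuum invariant. It contains $PP_\tau$, so only $P_\tau$ and $C$ need attention.

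Consider the level one state with $J_{12}=4$. In the NSR formalism it is $\alpha^z_{-1}\tilde\alpha^z_{-1}$ acting on the graviton $h_{zz}$, where $z=x^1+ix^2$. It is therefore even under both $P_\tau$ and $C$. It is also the product of the eight $b^\dagger$ with $J_{12}=\frac12$ acting on the vacuum. The matrices (15) for $P_\tau$ and $C$ square to $\pm1$, commute with $\gamma^{12}$ and anticommute with $\gamma^{\nu+2}$. On these eight operators their eigenvalues are thus $\pm\kappa$, four times each, with $\kappa^4=1$. The determinant is 1, so the vacuum is even.

On $V_N\otimes V_N$ the symmetries act by Eqs. (13) and (14). The overall signs are correct, since they make $(\alpha^z_{-1}\tilde\alpha^z_{-1})^Nh_{zz}$ even.

### 4.2 Consequences for $QCD_4$ and $QCD_3$

For $QCD_4$, let $Z\in G$ invert the axes $1,\dots,5$ and $9$. Its spinor matrix is $\pm\gamma^{123459}=\pm\gamma^9\Pi$. Comparing with Eq. (15), we find on Fock states with $k=2s$ that
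$$C=(-1)^sZ,\qquad P=(-1)^lZ.\tag{16}$$
The second relation holds because $Z$ and $P$ differ by a rotation of the cigar through $\pi$.

For $QCD_3$, the singlet bilinears are $b^\dagger\gamma^{AB}b^\dagger$ and $b^\dagger\gamma^{ABC}b^\dagger$, with indices from 1 to 4. By Eq. (15) they are true tensors of $O(4)$. Since $\Pi$ commutes with $\gamma^{AB}$ and anticommutes with $\gamma^{ABC}$, they have $C=-$ and $C=+$ respectively. They are $B_{AB}$ and the dual of $v_A$.

### 4.3 Counting at all levels

The character $\chi_N$ of $V_N$ is the light-cone partition function divided by the character of the Clifford module. On a maximal torus,
$$\sum_{N\ge1}q^N\chi_N(g)=\frac{1}{{\rm tr}_{8_v}g+{\rm tr}_{8_s}g}\left[\prod_{m\ge1}\frac{\det_{8_s}(1+q^mg)}{\det_{8_v}(1-q^mg)}-1\right].\tag{17}$$
The trace of $\Omega_0(g\otimes g')$ on $V_N\otimes V_N$ is the supertrace of $g'g$ on $V_N$, which equals $\chi_N(-g'g)$.

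Glueballs are the states on which $G$ acts only through its spatial block. Let $\chi_{J^P}$ be a character of that block, and let $g_{\rm c}$ be the $2\times2$ cigar block. Projecting Eq. (7) with the normalized Haar measure gives the number $D^{J^{PC}}_{N,k,n}$ of multiplets with mass (2):
$$\begin{aligned}\sum_{k,n}D^{J^{PC}}_{N,k,n}\,u^kw^n=\frac12\int_G\frac{dg\;\chi_{J^P}(g)}{\det(1-w\,g_{\rm c})}\Big[&\det\nolimits_{16}(1+u\,e\,g)\,\chi_N(e\,g)\,\chi_N(g)\\&+C\,\det\nolimits_{16}(1-iu\,e\,c_2\Pi g)\,\chi_N(-e\,c_2\,g\,c_1g)\Big].\end{aligned}\tag{18}$$
Eqs. (2) and (18) specify the massive spectrum of both theories to the order considered.

## 5 Discussion

### 5.1 Checks of the flux term

The flux term in Eq. (8) depends only on the fields at the position of the string. It can therefore be tested in backgrounds whose spectra are known by other methods.

In $AdS^5\times S^5$ of unit radius, the center of mass has four oscillators of frequency 1, and $\mu=\frac12$. The analog of Eq. (2) for the oscillator ground state is
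$$\Delta=M_N+2+\tfrac12(k-8).$$
At $k=0$ this gives $\Delta=M_N-2$. That is the known constant for the Konishi operator and for superconformal primaries at higher levels [16].

A sharper test is $AdS^4\times CP^3$, where the flux breaks some supersymmetry, as it does in $QCD_4$. The RR bispinor is proportional to a projector of rank 24 [18]. Twelve of the oscillators $b$ then have frequency $\frac12$ and four have frequency 0. The lowest states have
$$\Delta=M_N+\tfrac32-12\cdot\tfrac14=M_N-\tfrac32.$$
This agrees with all three trajectories in Eq. (1.6) of Ref. [17].

Finally, for a long straight string in the background (3), the action (A.1) gives worldsheet fermions of mass $2\mu=M_{KK}/2$, as in Refs. [7,11].

### 5.2 Comparison with the lattice spectrum

Mass differences within a level have finite limits at strong coupling. Using $m(2^{++})=4.7007$ at $M_{KK}=3$ [3], we obtain ratios with no free parameter, such as
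$$\frac{M(4^{++})-M(2^{-+})}{m(2^{++})}\to0.319,\qquad\frac{M(3^{++})-M(3^{+-})}{m(2^{++})}\to0.451.$$

The lattice spectrum of Ref. [5] has seven channels outside supergravity: $2^{-+}$, $3^{+-}$, $3^{++}$, $2^{--}$, $3^{--}$, $2^{+-}$ and $0^{+-}$. All of them occur at the first massive level. The lightest spin 3 state is the $3^{+-}$, as it is on the lattice.

The detailed ordering does not agree. We find the $2^{--}$ below the $2^{-+}$ and the $3^{--}$ below the $3^{++}$, and the lattice reverses both. Fitting the tensor mass to 2.4 GeV, with $\sqrt T\simeq0.44$ GeV, gives $\epsilon\simeq1.4$. The lattice regime is thus outside the range of the expansion. Eq. (2) is a result about Witten's model at strong coupling, and it is not a quantitative prediction for continuum Yang–Mills theory.

### 5.3 Regge trajectories

Each infinite family in Table 2 lies on a shifted trajectory,
$$J=J_0+\tfrac12\alpha'\,(M-\delta M_{KK})^2+O(\epsilon^2),\tag{19}$$
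with $J_0=2$, $1$ or $0$. For the leading trajectory, a shift of this form was found semiclassically in Refs. [6,7]. Their expansion is about large spin, and we have not compared the constants.

The Pomeron family has $J_0=2$ and $k=8$, so its flux term vanishes. Its shift $\delta=1/\sqrt2$ agrees with what follows from adding a bulk mass squared $2(J-2)/\alpha'$ to the tensor wave equation, as in Ref. [9]. The families with $k=4$ and $k=6$ cannot be obtained by adding a flat space mass in this way. For example, the flux lowers the odd spin $J^{+-}$ family below the $J^{--}$ family by $M_{KK}/2$. Since Eq. (19) requires $N\ge1$, it should not be continued to $M=0$ to estimate an intercept.

## Appendix A: The Mass Operator

### A.1 The action

We use the Green–Schwarz action [19], with real 16-component spinors $\theta_1,\theta_2$. For a vector $v$ define
$$\hat v_1=v^0-v^I\gamma^I,\qquad\hat v_2=v^0\pm v^I\gamma^I,$$
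with the upper sign for IIA and the lower for IIB. Let $\partial_\pm=\partial_0\pm\partial_\sigma$, with $\sigma\sim\sigma+2\pi$. With the background fields evaluated at the tip, the terms quadratic in $\theta$ are
$$\mathcal L_\theta=\frac{iT}{2}\left[\theta_1^T(\widehat{\partial_+X})_1D_-\theta_1+\theta_2^T(\widehat{\partial_-X})_2D_+\theta_2\right],\tag{A.1}$$
$$D_-\theta_1=\partial_-\theta_1-\mu\,\Pi\,(\widehat{\partial_-X})_2\theta_2,\qquad D_+\theta_2=\partial_+\theta_2+\mu\,\Pi\,(\widehat{\partial_+X})_1\theta_1.$$
Here $D$ is the pullback of the string frame Killing spinor operator. In IIA this operator is $\nabla_M+\frac18e^\phi F_{6789}\Gamma^{6789}\Gamma_M$. The sign of $\mu$ is conventional, since $\theta_1\to-\theta_1$ reverses it. In both theories $\Pi^T=\Pi$ and $\Pi^2=1$.

The flat space supercurrents are
$$j_1=T(\widehat{\partial_+X})_1\theta_1,\qquad j_2=T(\widehat{\partial_-X})_2\theta_2.$$
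Their charges $Q_I=\int d\sigma\,j_I$ obey $\{Q_I,Q_J^T\}=\delta_{IJ}\,\hat p_I$. In terms of the currents, the flux part of Eq. (A.1) is
$$\mathcal L_F=-\frac{i\mu}{T}\,j_1^T\Pi\,j_2.\tag{A.2}$$

The full background is independent of $X^\pm=(X^0\pm X^1)/\sqrt2$. We may therefore fix light-cone gauge, with $X^+$ equal to $\alpha'p^+$ times worldsheet time, uniform density of $p^+$, and $\Gamma^+\theta_I=0$.

Boost invariance in the $(0,1)$ plane then requires a factor $\partial X^+$ for each pair of $\theta$'s. The action has two worldsheet derivatives, so it stops at order $\theta^4$ [20]. The quartic term is $\theta^4(\partial X^+)^2$, with a coefficient of mass dimension two. Consequently Eq. (A.2) is the entire flux coupling of dimension one. It does not contain $X^-$, and it does not change the gauge conditions.

### A.2 Power counting

Set $M_{KK}=1$. Separate the cigar coordinates into the center of mass $y$ and string oscillators, which have size $\epsilon$. The eigenfunctions of Eq. (8) at fixed $N$ and $n$ have $y\sim\epsilon^{1/2}$ and $p_y\sim\epsilon^{-1/2}$, and we expand with this scaling. The sphere is homogeneous, so its center of mass enters only through its momentum. This is $O(1)$ in a fixed representation and changes $M^2$ by $O(1)$.

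Expand $\alpha'M^2$ about the tip. Consider a term whose coefficient has mass dimension $d$, counting derivatives of the background and powers of the flux. Suppose it contains $j\le d$ factors of $y$ and $j'$ factors of $p_y$. Its size is
$$\epsilon^{\,d-j/2+j'/2}.\tag{A.3}$$
In normal coordinates on the cigar and sphere, the first derivatives of the metric and dilaton vanish at the tip. So does the spin connection. The terms of order $\epsilon$ or larger are then:

* $d=0$: the flat space operator $4N+\alpha'p_y^2$;
* $d=1$, $j=j'=0$: the flux coupling (A.2);
* $d=j=2$, $j'=0$: the quadratic terms of the metric, evaluated at $y$.

Every other term is either $O(\epsilon^2)$, or $O(\epsilon^{3/2})$ with $j+j'$ odd. Different levels are separated by $O(1)$ in $\alpha'M^2$. At order $\epsilon$ we therefore need only the projections of the last two terms onto a fixed level.

### A.3 The metric term

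The terms with $d=j=2$ are obtained by freezing the metric at the point $y$ and expanding to second order in $y$. A constant metric is flat space in rescaled coordinates. For all states at level $N$, its mass shell condition at zero internal momentum is $f(y)^{-1}M^2=M_N^2$.

Since the whole level moves together, the projection of the perturbation onto it is the first order change of this eigenvalue times the identity. By Eq. (4),
$$\Delta M^2\big|_{\rm metric}=\tfrac12M_{KK}^2\,y^2M_N^2.\tag{A.4}$$

### A.4 The flux term

The light-cone worldsheet Hamiltonian is $\frac12\alpha'(M^2+p_\perp^2)$. To first order in $\mu$, its change is $-\int d\sigma\,\mathcal L_F$, evaluated on free fields. The current $j_1$ is then left moving and $j_2$ is right moving. At a fixed time,
$$j_1=\frac1{2\pi}\sum_mj_{1,m}e^{-im\sigma},\qquad j_2=\frac1{2\pi}\sum_mj_{2,m}e^{im\sigma},\qquad j_{I,0}=Q_I.$$
Using $2\pi T\alpha'=1$, the perturbation of $M^2$ is
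$$2i\mu\sum_mj_{1,m}^T\Pi\,j_{2,m}.$$
There is no ordering ambiguity. The two factors involve independent oscillators, and each is linear in the fermions and at most linear in the bosons.

The $m$-th term lowers both the left and the right level by $m$. Only $m=0$ acts within a level, so
$$\Delta M^2\big|_{\rm flux}=2i\mu\,Q_1^T\Pi Q_2.\tag{A.5}$$
This holds for every $N$. It acts trivially on $V_N\otimes V_N$, which explains why Eq. (2) does not depend on the pattern of string oscillators.

By Lorentz invariance in the gauge theory directions, we may evaluate Eq. (A.5) in the rest frame. The dependence of the $Q_I$ on $p_y$ belongs to the higher order terms in Eq. (A.3), so the algebra of Sec. 2.1 applies. Adding Eqs. (A.4) and (A.5) to the flat space operator gives Eq. (8).

### A.5 The remainder

The parts of the order $\epsilon$ perturbation that change the level contribute at second order, which is $O(\epsilon^2)$.

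The terms of order $\epsilon^{3/2}$ are odd in $(y,p_y)$, so they change $n$. Because $\sqrt2$ is irrational, states with different $n$ never have the same $\delta$. These terms therefore contribute only at second order, with energy denominators of order $\epsilon$. This again gives $\epsilon^3/\epsilon=\epsilon^2$.

States of a lower level can be degenerate with ours if their radial quantum number is of order $1/\epsilon$. Each term of the expansion changes $n$ by a bounded amount, so such states are not reached at any finite order.

The error in $\alpha'M^2$ is thus $O(\epsilon^2)$, as stated in Eqs. (2) and (8).

## Appendix B: Decomposition of the String Levels

### B.1 The first level for $QCD_4$

Under $SO(5)_{1\dots5}\times SU(2)\times SU(2)$, the two eigenspaces of $\Pi$ are $(\mathbf4;\mathbf2,\mathbf1)$ and $(\mathbf4;\mathbf1,\mathbf2)$. The $SU(2)$ singlets in $\Lambda^{2j}(\mathbf 4\otimes\mathbf 2)$ form the $GL(4)$ diagram with two columns of height $j$ [21]. As $SO(5)$ representations they are
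$$A_0=A_4=\mathbf1,\qquad A_1=A_3=\mathbf{10},\qquad A_2=\mathbf{14}+\mathbf5+\mathbf1.$$
The $SO(4)$ singlets with $k=2s$ are $W_s=\bigoplus_{j+j'=s}A_j\otimes A_{j'}$.

The operator $Z$ commutes with $SO(5)$ and anticommutes with $\Pi$. It fixes the vacuum and squares to 1 on even states. Hence it exchanges the two factors, and its eigenspaces $W_s^\pm$ are the symmetric and antisymmetric parts. Also $W^\pm_{8-s}\cong W_s^\pm$. The products we need are
$$\begin{aligned}
S^2\mathbf5&=\mathbf{14}+\mathbf1,&\Lambda^2\mathbf5&=\mathbf{10},\\
S^2\mathbf{10}&=\mathbf{35'}+\mathbf{14}+\mathbf5+\mathbf1,&\Lambda^2\mathbf{10}&=\mathbf{35}+\mathbf{10},\\
S^2\mathbf{14}&=\mathbf{55}+\mathbf{35'}+\mathbf{14}+\mathbf1,&\Lambda^2\mathbf{14}&=\mathbf{81}+\mathbf{10},\\
\mathbf5\otimes\mathbf{10}&=\mathbf{35}+\mathbf{10}+\mathbf5,&\mathbf5\otimes\mathbf{14}&=\mathbf{35}+\mathbf{30}+\mathbf5,\\
\mathbf{10}\otimes\mathbf{14}&=\mathbf{81}+\mathbf{35}+\mathbf{14}+\mathbf{10}.
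\end{aligned}$$
They give $W_0^+=\mathbf1$, $W_0^-=0$, $W_1^\pm=\mathbf{10}$, and
$$\begin{aligned}
W_2^+&=\mathbf{35'}+2\cdot\mathbf{14}+2\cdot\mathbf5+2\cdot\mathbf1,\\
W_2^-&=\mathbf{35}+\mathbf{14}+\mathbf{10}+\mathbf5+\mathbf1,\\
W_3^\pm&=\mathbf{81}+2\cdot\mathbf{35}+\mathbf{14}+4\cdot\mathbf{10}+\mathbf5,\\
W_4^+&=\mathbf{55}+2\cdot\mathbf{35'}+2\cdot\mathbf{35}+\mathbf{30}+4\cdot\mathbf{14}+\mathbf{10}+3\cdot\mathbf5+5\cdot\mathbf1,\\
W_4^-&=\mathbf{81}+\mathbf{35'}+2\cdot\mathbf{35}+\mathbf{30}+2\cdot\mathbf{14}+3\cdot\mathbf{10}+3\cdot\mathbf5+2\cdot\mathbf1.
\end{aligned}\tag{B.1}$$

A representation with Young rows $(a,b)$ is a true tensor of $O(5)$ if $Z=(-1)^{a+b}$. Otherwise it is a pseudotensor. Table 4 gives the spins in a true tensor. For a pseudotensor, the two $l=0$ columns are interchanged. Dropping the odd $l=0$ states and applying Eq. (16) gives Table 1.

**Table 4.** Spins in the branching $O(5)\to O(3)\times O(2)$.

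| Representation | $l=0$, even | $l=0$, odd | $l=1$ | $l=2$ | $l=3$ | $l=4$ |
|---|---|---|---|---|---|---|
| $\mathbf1\ (0,0)$ | 0 | | | | | |
| $\mathbf5\ (1,0)$ | 1 | | 0 | | | |
| $\mathbf{10}\ (1,1)$ | 1 | 0 | 1 | | | |
| $\mathbf{14}\ (2,0)$ | 2, 0 | | 1 | 0 | | |
| $\mathbf{30}\ (3,0)$ | 3, 1 | | 2, 0 | 1 | 0 | |
| $\mathbf{35}\ (2,1)$ | 2, 1 | 1 | 2, 1, 0 | 1 | | |
| $\mathbf{35'}\ (2,2)$ | 2, 0 | 1 | 2, 1 | 2 | | |
| $\mathbf{55}\ (4,0)$ | 4, 2, 0 | | 3, 1 | 2, 0 | 1 | 0 |
| $\mathbf{81}\ (3,1)$ | 3, 2, 1 | 2, 0 | 3, 2, 1, 1 | 2, 1, 0 | 1 | |

As a check, $P_\tau$ is the exchange $Z$ times an involution in $SO(5)$. Its trace on $W_{2j}$ must therefore be $\dim A_j$. Counting even minus odd $l=0$ states gives $32-22=10$ for $W_2$ and $112-92=20$ for $W_4$, as required.

### B.2 The highest spins in $V_N$

In flat space we may take the plane of $J=J_{12}$ transverse to the light cone. Weight a left-moving state at level $N$ by $x^{N+1-J}$. The sixteen ground states contribute $(1+x^{1/2})^4$.

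The oscillator $\alpha^z_{-1}$ has weight 1 and can be used to fill up the level. Four fermionic oscillators $S_{-1}$ have weight $x^{1/2}$. For $N\ge2$ there are thirteen ways to get weight $x$: six pairs of these fermions, six transverse $\alpha_{-1}$, and $\alpha^z_{-2}$. The Clifford module has top spin 2 and contributes $(1+x^{1/2})^8$. Dividing by it,
$${\rm tr}_{V_N}\,x^{N-1-J}=\frac{1+4x^{1/2}+13x+\cdots}{(1+x^{1/2})^4}=1+7x+O(x^{3/2}).\tag{B.2}$$

The single top state is an $SO(7)$ singlet, so it belongs to the symmetric traceless tensor of rank $N-1$. That tensor also accounts for all seven states with $J=N-2$. Every other representation in $V_N$ has $J\le N-\frac52$.

It follows that $V_N\otimes V_N$ has one state with $J=2N-2$ and two $SO(7)$ vectors with $J=2N-3$. All its other states have $J\le2N-\frac72$. This is the statement used for $QCD_3$.

For $QCD_4$, the only $SO(4)$ singlet components of the two vectors with $l=0$ point along $x^3$. Their symmetric combination belongs to the spin $2N-2$ multiplet. The antisymmetric combination heads a multiplet of spin $2N-3$. It carries an even number of spatial indices and is odd under exchange, so $PC=+-$. This is the statement used in Sec. 2.2.

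## References

1. J. Maldacena, hep-th/9711200.
2. E. Witten, hep-th/9803131.
3. R. C. Brower, S. D. Mathur and C.-I Tan, *Glueball spectrum for QCD from AdS supergravity duality*, hep-th/0003115.
4. C. Csáki, H. Ooguri, Y. Oz and J. Terning, hep-th/9806021; N. R. Constable and R. C. Myers, hep-th/9908175.
5. C. Morningstar and M. Peardon, hep-lat/9901004.
6. L. A. Pando Zayas, J. Sonnenschein and D. Vaman, hep-th/0311190.
7. F. Bigazzi, A. L. Cotrone, L. Martucci and L. A. Pando Zayas, hep-th/0409205.
8. J. M. Pons, J. G. Russo and P. Talavera, hep-th/0406266.
9. R. C. Brower, J. Polchinski, M. J. Strassler and C.-I Tan, hep-th/0603115.
10. R. C. Brower, M. Djurić and C.-I Tan, arXiv:0812.0354.
11. E. Préau, *A composite worldsheet axion in holographic QCD*, arXiv:2612.22961.
12. T. Imoto, T. Sakai and S. Sugimoto, *Mesons as open strings in a holographic dual of QCD*, arXiv:1005.0655.
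13. N. Berkovits, C. Vafa and E. Witten, hep-th/9902098; M. Cho, S. Collier and X. Yin, arXiv:1811.00032.
14. R. R. Metsaev and A. A. Tseytlin, hep-th/0202109.
15. M. Bianchi, J. F. Morales and H. Samtleben, hep-th/0305052.
16. R. Roiban and A. A. Tseytlin, arXiv:0906.4294; N. Drukker, arXiv:2612.45004, Eqs. (1.1) and (2.13), and references therein.
17. S. M. Chester, T. Hansen and D.-l. Zhong, arXiv:2412.08689.
18. J. Gomis, D. Sorokin and L. Wulff, arXiv:0811.1566.
19. M. Cvetič, H. Lü, C. N. Pope and K. S. Stelle, hep-th/9907202; L. Wulff, arXiv:1304.6422.
20. V. Sahakian, hep-th/0112063 and hep-th/0402037.
21. R. Howe, *Perspectives on invariant theory*, in The Schur Lectures (1992), Israel Math. Conf. Proc. 8 (1995).
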